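\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\bir}{\dashrightarrow}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Ex}{Ex}

\title[Good Minimal Models via Oka's Lemma]{Good Minimal Models for K\"ahler Varieties of Maximal Albanese Dimension via Oka's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

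\begin{document}

\begin{abstract}
We give a short proof of the theorem of Das and Hacon that compact K\"ahler klt pairs of maximal Albanese dimension have good minimal models. On the log canonical model over the Albanese torus, Oka's lemma leads to an alternative: either $K_X+B$ is big, or a torus acts on the pair. The theorem follows by induction on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the following theorem.

\begin{theorem}[Das--Hacon \cite{DH22}]\label{thm:main}
Every compact K\"ahler klt pair $(X,B)$ of maximal Albanese dimension admits a good minimal model.
\end{theorem}

For projective varieties this goes back to Fujino \cite{Fuj13}. As in \cite{Fuj13} and \cite{DH22}, one runs the MMP over the Albanese torus $A$, and the problem is to show that $K_X+B$ is then semi-ample. Das and Hacon do this by studying the Iitaka fibration. They use the generic vanishing theory of \cite{PPS17}, which rests on Hodge modules, together with the Fourier--Mukai transform, finite generation of the canonical ring of a K\"ahler pair, and torsion-freeness and vanishing theorems of Koll\'ar type. Huang \cite{Hua25} extends this approach to projective Albanese morphisms. The recent preprints \cite{HW26, HL26} treat arbitrary K\"ahler klt pairs, relying on the abundance results announced in \cite{OAI26}.

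None of these tools is needed here. Passing to the log canonical model over $A$, we may assume that $K_X+B$ is ample over $A$. A constant form $dz_1\wedge\cdots\wedge dz_n$ on $A$ gives an effective representative of $K_X+B$, and $z_1,\ldots,z_n$ are flat coordinates on its complement $U$. Relative ampleness makes a covering of $U$ Stein, so by Oka's lemma the flat distance to the boundary gives a plurisubharmonic exhaustion of $U$. It follows that either $K_X+B$ is big, or some constant vector field on $U$ is complete. In the first case $X$ is projective and the base-point free theorem applies. In the second case a torus acts on $(X,B)$, and we pass to the quotient.

This alternative is modeled on the structure theorems of Ueno \cite{Uen75} and Kawamata \cite{Kaw81}, although we do not use them. The way we glue and translate plurisubharmonic functions is due to Hirschowitz \cite{Hiw74, Hiw75}, who introduced it for the Levi problem over homogeneous spaces; see also \cite[\S 2]{Mie13}.

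\section{Preliminaries}

A \textit{variety} is an irreducible reduced complex space. A \textit{pair} $(X,B)$ consists of a normal variety and a $\mbQ$-divisor $B\geq 0$ such that $K_X+B$ is $\mbQ$-Cartier. Discrepancies $a(E,X,B)$ are defined as in \cite{KM98}. We call a morphism \textit{generically finite} if it is so onto its image. Thus maximal Albanese dimension means that the Albanese morphism is generically finite.

\begin{definition}
A \textit{good minimal model} of a compact K\"ahler klt pair $(X,B)$ is a bimeromorphic map $\phi:X\bir X'$ extracting no divisor, such that $(X',B':=\phi_*B)$ is a $\mbQ$-factorial compact K\"ahler klt pair, $K_{X'}+B'$ is semi-ample, and $a(E,X,B)<a(E,X',B')$ for every prime divisor $E\subset X$ contracted by $\phi$.
\end{definition}

Besides resolution of singularities, Chow's lemma and textbook material from \cite{KM98}, we quote four results. The first is the relative MMP \cite[Theorem 1.4]{DHP24} followed by the relative base-point free theorem \cite[\S 4]{Nak87}; see also \cite[Theorem 1.8]{Fuj22}. Both are applied over the Stein factorization of $Y\to A$, over which every divisor is big.

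\begin{theorem}\label{thm:mmp}
Let $(Y,\Delta)$ be a $\mbQ$-factorial compact klt pair with a projective generically finite morphism to a complex torus $A$. Then some $(K_Y+\Delta)$-MMP over $A$ ends with a $\mbQ$-factorial klt pair $(X',B')$, projective over $A$, which has a bimeromorphic morphism $h:X'\to X^c$ over $A$ such that $(X^c,B^c:=h_*B')$ is klt, $K_{X^c}+B^c$ is ample over $A$, and $K_{X'}+B'=h^*(K_{X^c}+B^c)$.
\end{theorem}

\begin{lemma}[{Negativity lemma, \cite[Lemma 1.3]{Wan21}}]\label{lem:negativity}
Let $p$ be a proper bimeromorphic morphism of normal varieties and $F$ a $\mbQ$-Cartier divisor on its source. If $-F$ is $p$-nef and $p_*F\geq 0$, then $F\geq 0$.
\end{lemma}

\begin{lemma}[{Oka's lemma, \cite[\S 5.4]{Hor90}, \cite[Chapter 2]{JP00}}]\label{lem:oka}
Let $\Omega$ be a connected Stein manifold and $z:\Omega\to\mbC^n$ a local isomorphism. Let $d(x)$ be the radius of the largest ball centered at $z(x)$ over which $z$ has a holomorphic section through $x$. Then either $d\equiv\infty$, or $-\log d$ is continuous and plurisubharmonic (psh).
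\end{lemma}

\begin{theorem}[{\cite[Theorem 1.2]{Bou02}}]\label{thm:big}
A line bundle on a compact K\"ahler manifold is big if its first Chern class contains a closed positive current which is a K\"ahler form on some non-empty open set.
\end{theorem}

\subsection{Flat coordinates}\label{sub:flat}
Let $(X,B)$ be a compact klt pair of dimension $n\geq 1$, and let $f:X\to A=\mbC^g/\Lambda$ be a generically finite morphism to a complex torus such that $K_X+B$ is $f$-ample. We regard the coordinates $z_1,\ldots,z_g$ of $\mbC^g$ as local functions on $X$, defined up to additive constants. Order them so that $\Theta:=dz_1\wedge\cdots\wedge dz_n$ is not identically zero on $X_{\rm reg}$, put $z=(z_1,\ldots,z_n)$, and take for $K_X$ the effective divisor of zeros of $\Theta$. Choose $m>0$ such that $D:=m(K_X+B)\geq 0$ is Cartier and $f$-very ample, and set
\[
U:=X\setminus\Supp D.
\]
On $U_{\rm reg}$ the map $z$ is a local chart. The vector fields $\partial_i=\partial/\partial z_i$, $1\leq i\leq n$, extend to $U$ by normality. Their local flows translate $z$ and preserve $U_{\rm sing}$, so $U_{\rm sing}$ would have dimension $n$ if it were non-empty. Hence $U$ is a connected manifold with flat charts $z$.

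For $\zeta\in\mbC^n$ put $\partial_\zeta=\sum\zeta_i\partial_i$. If the trajectory of $\partial_\zeta$ from $x\in U$ exists in $U$ for real times in $[0,1]$, we denote its endpoint by $x+\zeta$. This depends holomorphically on $(x,\zeta)$. Define
\[
\delta(x):=\sup\{r\leq 1\;|\;x+\zeta\text{ exists for all }|\zeta|<r\},\qquad \psi:=-\log\delta .
\]
If $|\zeta|+|\zeta'|<\delta(x)$, then $(x+\zeta)+\zeta'=x+(\zeta+\zeta')$. In particular $\delta(x+\zeta)\geq\delta(x)-|\zeta|$.

\begin{lemma}\label{lem:psh}
In this setting the following hold.
\begin{enumerate}
\item $\psi$ is continuous and psh, and the sets $\{\psi\leq c\}$ are compact.
\item Let $0\leq r<\delta(x)$ and let $u$ be continuous and psh on $\{\delta>r\}$. Then there is a continuous psh function $u'$ on $U$ such that $u'=u$ near $x$ and $u'\leq\ell\psi+O(1)$ for some integer $\ell>0$.
\item If a continuous psh function on $U$ is smooth and strictly psh near some point, then $K_X+B$ is big.
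\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\tilde f:\tilde X\to\mbC^g$, $\tilde D$ and $\tilde U$ be obtained by the base change $\mbC^g\to A$, and let $V\subset\mbC^g$ be a ball. By Cartan's Theorem A, finitely many global sections $1,h_1,\ldots,h_e$ of $\mcO_{\tilde X}(\tilde D)$ generate its direct image over $V$, and so they embed $\tilde f^{-1}(V)$ in $V\times\mathbb P^e$. The $h_i$ are holomorphic on all of $\tilde U$, and $(\tilde f,h_1,\ldots,h_e)$ is a closed embedding of $\tilde U\cap\tilde f^{-1}(V)$ in $V\times\mbC^e$. As $V$ is arbitrary, $\tilde U$ is holomorphically separable and holomorphically convex, that is, Stein. On each component of $\tilde U$ we have $\delta=\min(d,1)$, with $d$ as in Lemma \ref{lem:oka}. Hence $\psi$ is continuous and psh.

Since $X$ is compact, it remains to see that $\delta$ tends to $0$ at every $y\in\Supp D$. Given $r>0$, take a connected open neighborhood $\Omega\subset X$ of $y$ on which $z$ is single-valued with image of diameter $<r$. Suppose that $\delta(x)\geq r$ for some $x\in\Omega\cap U$. The holomorphic map $\Omega\to U$, $x'\mapsto x+(z(x')-z(x))$, is the identity near $x$, and hence on the irreducible space $\Omega$. Then $y\in U$, which is false.

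(2) Choose $\psi(x)<c<c'<-\log r$. For $\ell\gg0$, the function $\ell(\psi-c)$ is smaller than $u$ at $x$ and larger than $u$ on the compact set $\{\psi=c'\}$. Put $u'=\max(u,\ell(\psi-c))$ on $\{\psi\leq c'\}$ and $u'=\ell(\psi-c)$ elsewhere.

(3) Let $\mu:Y\to X$ be a projective resolution which is an isomorphism over $U$. Then $Y$ is projective over $A$, hence K\"ahler. Let $s$ be the section of $\mcO_Y(\mu^*D)$ defining $\mu^*D$. The forms $dz_i$ are holomorphic on $Y$ and $\Theta$ has no zero on $U$. After replacing $m$ by a multiple, the divisor of $\Theta$ on $Y$ is therefore at most $\mu^*D$, and then $s\partial_i$ is holomorphic on $Y$ by Cramer's rule.

Fix smooth hermitian metrics and put $\rho=\|s\|^2$. Since $\|d\rho\|=O(\|s\|)$ and $\|\partial_i\|=O(\|s\|^{-1})$, the gradient of $\rho$ in the flat charts is bounded on $U$ by a constant $M>0$. So a flat segment from $x$ of length less than $\rho(x)/2M$ cannot leave the compact set $\{\rho\geq\rho(x)/2\}\subset U$. This gives $\delta\geq\min(1,\rho/2M)$, and hence $\psi\leq-\log\|s\|^2+O(1)$.

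By (2), we may assume that the given function satisfies $u\leq\ell\psi+O(1)$. In local trivializations of $\mcO_Y(\mu^*D)$, the functions $u+\ell\log|s|^2$ are then psh on $U$ and locally bounded above on $Y$, so they extend across $\mu^*D$ as psh functions. They are the local potentials of a closed positive current in $c_1(\ell\mu^*D)$ which equals $\frac{i}{2\pi}\partial\bar\partial u$ on $U$. Now apply Theorem \ref{thm:big}.
\end{proof}

\section{Main Theorem}

We keep the setting of \S\ref{sub:flat} for the next two propositions. The first produces a torus action on an open subset of $X$, and the second extends it. Put
\[
W^0:=f(X)_{\rm reg}\setminus f(\Supp D),\qquad X^0:=f^{-1}(W^0)\subset U.
\]
These are dense Zariski open subsets of $f(X)$ and $X$. As $f|_U$ is an immersion, the proper map $X^0\to W^0$ is a finite \'etale cover.

\begin{proposition}\label{pro:action}
If $K_X+B$ is not big, then there are a subtorus $T\neq 0$ of $A$, an integer $k>0$ and a holomorphic action of $T$ on $X^0$ such that $f(t\cdot x)=f(x)+kt$.
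\end{proposition}

\begin{proof}
For $x\in U$, let $N_x$ be the complex vector space of all $w\in\mbC^n$ such that $\partial_wu(x)=0$ for every continuous psh function $u$ on $U$ which is smooth near $x$. If $|\zeta|<\delta(x)$, then Lemma \ref{lem:psh}(2), applied to the translates $y\mapsto u(y+\zeta)$ on $\{\delta>|\zeta|\}$, shows that $N_x\subset N_{x+\zeta}$. For $|\zeta|<\delta(x)/2$ we may exchange the two points. Hence $N:=N_x$ is independent of $x$.

If $N=0$, there are such functions $u_1,\ldots,u_n$ with $\partial u_1(x),\ldots,\partial u_n(x)$ linearly independent. Then $\sum e^{u_i}$ is strictly psh near $x$, and $K_X+B$ is big by Lemma \ref{lem:psh}(3). So we may pick $0\neq w\in N$.

The convolutions $\psi_\epsilon(y)=\int_{|\zeta|\leq\epsilon}\psi(y+\zeta)\chi_\epsilon(\zeta)$ with standard smoothing kernels are smooth and psh on $\{\delta>\epsilon\}$. By Lemma \ref{lem:psh}(2) we have $\partial_w\psi_\epsilon=0$, so the real function $\psi_\epsilon$ is locally constant on the complex integral curves of $\partial_w$. Letting $\epsilon\to0$, we see that $\delta$ is constant on these curves. They therefore stay in compact subsets of $U$, and $\partial_w$ generates an action of $\mbC$ on $U$.

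The real part of a holomorphic function is psh, so $\partial_w$ kills all holomorphic functions on $U$. In particular it kills the single-valued functions $\partial_iz_j$, for $i\leq n$ and $j\leq g$. Thus
\[
\partial_i(\partial_wz_j)=\partial_w(\partial_iz_j)=0,
\]
and $v:=(\partial_wz_1,\ldots,\partial_wz_g)\in\mbC^g$ is constant. It is non-zero, as its first $n$ coordinates are those of $w$. The action of $\lambda\in\mbC$ on $U$ covers the translation of $A$ by $\lambda v$.

Now $f(X)$ is the closure of $f(U)$, and $f(\Supp D)$ is the set of limits of sequences $f(x_j)$ where $x_j\in U$ leaves every compact subset of $U$. So both analytic sets are invariant under $\mbC v$. The identity component $T$ of their common stabilizer in $A$ is thus a non-zero subtorus, and it acts on $W^0$. This action lifts to an action of the universal cover of $T$ on $X^0$, in which the lattice of $T$ acts by deck transformations of $X^0\to W^0$. Let $k$ be the order of the deck group. After composing with multiplication by $k$, the lifted action descends to $T$.
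\end{proof}

The next proof is a variant of the usual argument for the uniqueness of log canonical models.

\begin{proposition}\label{pro:extension}
The action of Proposition \ref{pro:action} extends to a holomorphic action of $T$ on $X$ which preserves $B$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the automorphism $(t,x)\mapsto(t,t\cdot x)$ of $T\times X^0$. The compact analytic set
\[
\{(t,x,x')\in T\times X\times X\;|\;f(x')=f(x)+kt\}
\]
is finite \'etale over $T\times X^0$ via $(t,x)$, and the graph of the action is a section of this cover. So the closure of the graph is an irreducible component. Let $\Gamma$ be its normalization, and let $p,q:\Gamma\to T\times X$ be given by $(t,x)$ and $(t,x')$. Both are isomorphisms over $T\times X^0$, so $\Phi=q\circ p^{-1}$ is a bimeromorphic self-map of $T\times X$. For the same reason, each $\tau_t:x\mapsto t\cdot x$ is a bimeromorphic self-map of $X$.

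Put $L=K_{T\times X}+T\times B$. For a prime divisor $P$ over $T\times X$, write $a(P)$ for $a(P,T\times X,T\times B)$ and $\Phi P$ for the transform of $P$ by $\Phi$. Viewing $\Gamma$ over $T\times X$ via $p$, we have
\[
F:=\sum_{P\subset\Gamma}\bigl(a(\Phi P)-a(P)\bigr)P\;\sim_{\mbQ}\;p^*L-q^*L .
\]
Each of $p$ and $q$ is a finite morphism followed by a base change of $f$. Since $K_X+B$ is $f$-ample, $-F$ is $p$-ample and $F$ is $q$-ample.

\begin{claim}
$a(\Phi P)\geq a(P)$ for every prime divisor $P\subset T\times X$; that is, $p_*F\geq0$.
\end{claim}

\begin{proof}
As $a(P)\leq 0$, we may assume that $a(\Phi P)<0$. Since $B$ does not meet $X^0$, the divisor $P$ is then disjoint from $T\times X^0$. So $P=T\times E$ for a prime divisor $E\subset X$.

Because $(X,B)$ is klt, it has a log resolution $Y$ on which the prime divisors of negative discrepancy are disjoint; the proof of \cite[Proposition 2.36]{KM98} applies to compact analytic pairs. The same property holds on $T\times Y$, so all exceptional divisors over $T\times Y$ have positive discrepancy \cite[Corollary 2.31]{KM98}. Hence $\Phi P=T\times E'$ for a prime divisor $E'\subset Y$.

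Identify $E$ with its strict transform on $Y$. At a general point of $T\times E$, the map $\Phi:T\times Y\bir T\times Y$ is a local isomorphism over $T$ taking $T\times E$ to $T\times E'$. Thus $\tau_tE=E'$ for general $t\in T$. Choosing $t,t'$ so that $t$, $t'$ and $t+t'$ are all general, we get
\[
\tau_tE'=\tau_t\tau_{t'}E=\tau_{t+t'}E=E'=\tau_tE .
\]
Therefore $E'=E$ and $\Phi P=P$.
\end{proof}

The same argument for $\Phi^{-1}$ gives $q_*F\leq0$. Applying Lemma \ref{lem:negativity} to $p$ and to $q$, we obtain $F=0$. So the zero divisor is ample for both $p$ and $q$. These morphisms are then finite and bimeromorphic onto a normal variety, hence isomorphisms. Thus $\Phi$ is an automorphism of $T\times X$, and it preserves $T\times B$ because $F=0$.
\end{proof}

\begin{theorem}\label{thm:semiample}
Let $(X,B)$ be a compact klt pair and $f:X\to A$ a generically finite morphism to a complex torus. If $K_X+B$ is $f$-ample, then it is semi-ample.
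\end{theorem}

\begin{proof}
We use induction on $\dim X$, the case of a point being trivial.

\smallskip\noindent{\bf Step 1.} Assume that $K_X+B$ is big. Then $X$ is Moishezon, so it has a resolution $Y$ which is a projective manifold. The image $f(X)$ lies in a translate of the image of $\Alb(Y)\to A$, which is an abelian variety. As $f$ is projective, so is $X$. We can now argue as in \cite{Fuj13}. Every rational curve on $X$ is contracted by $f$, so $K_X+B$ is positive on it. By the cone theorem \cite[Theorem 3.7]{KM98}, $K_X+B$ is nef. Being nef and big, it is semi-ample by the base-point free theorem \cite[Theorem 3.3]{KM98}.

\smallskip\noindent{\bf Step 2.} Assume that $K_X+B$ is not big. By Propositions \ref{pro:action} and \ref{pro:extension}, a subtorus $T\neq0$ of $A$ acts on $(X,B)$ with $f(t\cdot x)=f(x)+kt$. Let $X_1$ be a connected component of
\[
\{(x,y)\in X\times A\;|\;f(x)=ky\},
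\]
with projections $\nu:X_1\to X$ and $f_1:X_1\to A$, and put $B_1=\nu^*B$. Then $\nu$ is finite \'etale, $f_1$ is generically finite, and $K_{X_1}+B_1$ is $f_1$-ample. The torus $T$ acts on $(X_1,B_1)$ by $t\cdot(x,y)=(t\cdot x,y+t)$, and $f_1$ is equivariant for the translation action of $T$ on $A$.

Let $\sigma:V\to A$ be a local section of $A\to A/T$. By equivariance, the action identifies $T\times f_1^{-1}(\sigma(V))$ with the part of $X_1$ lying over $V$. Hence the slices $f_1^{-1}(\sigma(V))$ glue to a normal compact variety $Z=X_1/T$, the projection $\pi:X_1\to Z$ is a principal $T$-bundle, and $B_1=\pi^*B_Z$ for some $B_Z\geq0$. Since $(X_1,B_1)$ is locally the product of $T$ and $(Z,B_Z)$, the latter is a klt pair. The action trivializes the relative tangent bundle of $\pi$, so
\[
\nu^*(K_X+B)=K_{X_1}+B_1\sim_{\mbQ}\pi^*(K_Z+B_Z).
\]
On each slice, the induced morphism $Z\to A/T$ is the restriction of $f_1$. So it is generically finite and $K_Z+B_Z$ is ample over $A/T$. By induction $K_Z+B_Z$ is semi-ample, and hence $\ell\nu^*(K_X+B)$ is base-point free for $\ell$ sufficiently divisible. Given $x\in X$, choose a section of it with no zero on $\nu^{-1}(x)$. Its norm is a section of $\ell(\deg\nu)(K_X+B)$ which does not vanish at $x$.
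\end{proof}

It remains to carry out the standard reduction to the relatively ample case.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A=\Alb(X)$. Applying Chow's lemma \cite[Corollary 2]{Hir75} over the Stein factorization of $X\to A$, we find a log resolution $\mu:Y\to X$ of $(X,B)$ which is projective over $A$. For a small rational $\epsilon>0$, put $\Delta=\mu^{-1}_*B+(1-\epsilon)\Ex(\mu)$. Then $(Y,\Delta)$ is klt and $K_Y+\Delta=\mu^*(K_X+B)+E$, where $E\geq0$ has support $\Ex(\mu)$.

Let $(X',B')$ and $(X^c,B^c)$ be given by Theorem \ref{thm:mmp}. By Theorem \ref{thm:semiample}, $K_{X^c}+B^c$ is semi-ample, and hence so is its pull-back $K_{X'}+B'$. The variety $X'$ is K\"ahler because it is projective over $A$.

On a common resolution $p:\hat Y\to Y$, $q:\hat Y\to X'$, write $p^*(K_Y+\Delta)=q^*(K_{X'}+B')+G$. As for any MMP, $G$ is effective and $q$-exceptional, and it contains the strict transform of each divisor contracted by $Y\bir X'$. Lemma \ref{lem:negativity}, applied to $\mu\circ p$, gives
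\[
(\mu\circ p)^*(K_X+B)-q^*(K_{X'}+B')=G-p^*E\geq0 .
\]
So every $\mu$-exceptional divisor is contracted by $Y\bir X'$. Thus $\phi:X\bir X'$ extracts no divisor and $B'=\phi_*B$. Finally, if $\phi$ contracts a prime divisor $P\subset X$, then its strict transform occurs in $G$ but not in $p^*E$, so $a(P,X,B)<a(P,X',B')$.
\end{proof}

The characterization of tori (see \cite{Kaw81} for $B=0$), which is an ingredient of the proof in \cite{DH22}, comes out here as a consequence.

\begin{corollary}
If $(X,B)$ is as in Theorem \ref{thm:main} and $\kappa(X,K_X+B)=0$, then $X$ is bimeromorphic to a complex torus.
\end{corollary}

\begin{proof}
In the proof above, $K_{X^c}+B^c$ is semi-ample of Kodaira dimension zero, hence torsion. So the effective divisor $D$ attached to $(X^c,B^c)$ in \S\ref{sub:flat} is zero. Thus $X^c=U$ is a compact manifold whose tangent bundle is trivialized by the commuting vector fields $\partial_i$, and hence it is a torus.
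\end{proof}

\end{document}
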